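\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{note}[equation]{Note}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ka}{\kappa}
\newcommand{\w}{\wedge}
\newcommand{\ox}{\otimes}
\newcommand{\OF}{\calO_F[\tfrac12]}
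\newcommand{\QZ}{\bQ_2/\bZ_2}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\im}{im}

\title[Two-primary K-theoretic Tate-Poitou duality]{Two-primary K-theoretic Tate-Poitou duality via the cone of $\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cho's K-theoretic Tate-Poitou duality theorem at the prime 2, for every number field and with the canonical duality map.
We test the duality map on the smash product of the mod 2 Moore spectrum with the cone of the Hopf map $\eta$.
With these coefficients the K-theory sheaves are induced modules at each real place.
The descent spectral sequences then have three columns and no differentials, and the theorem follows from classical Artin-Verdier duality.
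\end{abstract}

\maketitle

\section{Introduction}

The $K(1)$-local algebraic K-theory of a ring of $p$-integers is assembled from \'etale cohomology groups, so one expects the duality theorems of arithmetic to lift to K-theory spectra.
The lift of Tate-Poitou duality is of particular interest in topology, where it describes the fiber of the cyclotomic trace of the sphere spectrum.

Let $F$ be a number field, $p$ a prime, and $\calS$ the set of primes of $\calO_F$ above $p$.
Consider the completion map
\[
\ka\colon L_{K(1)}K(\calO_F[\tfrac1p]) \to \prod_{\nu\in\calS} L_{K(1)}K(F_\nu).
\]
For odd $p$, Blumberg and Mandell \cite{BM} identified $\Fib(\ka)$ with the desuspended $\bZ_p$-Anderson dual of the source of $\ka$.
Clausen \cite{Clausen} had earlier constructed a related duality map, and Braunling \cite{Braunling1,Braunling2} has developed versions for locally compact modules and in higher dimensions.
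At $p=2$, Blumberg, Mandell and Yuan \cite{BMY} determined the homotopy type of $\Fib(\ka)$ for $F=\bQ$.
The general statement at $p=2$ is due to Cho \cite{Cho}, and it is the subject of this paper.

From now on $p=2$, and $M$ is the Moore spectrum for $\bZ/2^\infty$.
The $\bZ_2$-Anderson dual of a spectrum $X$ is
\[
I_{\bZ_2}X = I_{\bQ/\bZ}(X\w M),
\]
where $I_{\bQ/\bZ}$ is the Brown-Comenetz dual.
Thus a map $u\colon\Fib(\ka)\to\Sigma^{-1}I_{\bZ_2}\bS$ in the stable category is the same thing as a homomorphism $\pi_{-1}(\Fib(\ka)\w M)\to\bQ/\bZ$, which we also call $u$.

\begin{theorem}[Two-primary K-theoretic Tate-Poitou duality {\cite{Cho}}]\label{mainthm}
Let $F$ be any number field, and let $u_{\calO_F}$ be the canonical map \eqref{dualityclass}.
The composite
\[
\Fib(\ka)\w L_{K(1)}K(\OF)\to\Fib(\ka)\xrightarrow{u_{\calO_F}}\Sigma^{-1}I_{\bZ_2}\bS
\]
of the module action with $u_{\calO_F}$ is adjoint to a weak equivalence
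\[
\Fib(\ka)\xrightarrow{\ \simeq\ }\Sigma^{-1}I_{\bZ_2}L_{K(1)}K(\OF).
\]
\end{theorem}

For the applications to $K(\bS)$ and $K(\bS_{(2)})$, see \cite{Cho,BMY}.
Our proof shows that the same conclusion holds for every $u$ that restricts to the Hasse invariant on the Brauer groups of the fields $F_\nu$.

The difficulty at 2 comes from the real places.
If $F$ has one, then $\OF$ has infinite cohomological dimension, Thomason's spectral sequence has nonzero differentials, and Artin-Verdier duality involves the Tate cohomology of $C_2=\mathrm{Gal}(\bC/\bR)$.
Cho addresses this by passing to Zink's completed \'etale site, constructing modified hypersheaves of spectra on it, and pairing their spectral sequences with the help of a multiplication on $\bS/2^n$.

We change the coefficients instead.
Since $\eta$ is nilpotent, an equivalence of 2-complete spectra can be detected after smashing with $\bS/2\w C\eta$.
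The cone $C\eta$ is a shift of $\CP^2$, and complex conjugation makes $\widetilde{KU}{}^0(\CP^2)$ a free $\bZ[C_2]$-module.
With these coefficients the real places therefore have no Tate cohomology, and one can argue on the ordinary \'etale site as if $F$ were totally imaginary.
No multiplication on a Moore spectrum is needed, because we pair the test complex with its dual.
The inputs are \'etale descent, the K-theory of $\bR$ and $\bC$, and classical arithmetic duality.
We do not assume any case of K-theoretic duality, local or global.

The definition of $u_{\calO_F}$ is that of \cite{BM,Cho}, and the strategy of comparing the pairing on descent filtrations with Artin-Verdier duality is that of \cite{BM}.
The use of $C\eta$ is modeled on Wood's equivalence $KO\w C\eta\simeq KU$, a standard tool for passing between real and complex K-theory; see \cite{Bousfield,Mathew}.
The test complex is, up to suspension, the complex $Y$ of Davis and Mahowald \cite{DM}.
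The comparison with $K(\bR)$ in Proposition~\ref{rationals} is of the kind made in \cite{Mitchell,RW,Cho}.
Our contribution is the observation that $C\eta$ removes the real places from the duality pairing.

In Section~\ref{s2} we recall \'etale descent and construct $u_{\calO_F}$.
In Section~\ref{s3} we introduce the test complex and the form of Artin-Verdier duality that applies to it.
Section~\ref{s4} proves Theorem~\ref{mainthm}.

\section{Local invariants and construction of the duality class}\label{s2}

In this section we state the results on K-theory that we use.
We then construct $u_{\calO_F}$ and compute it on the local Brauer groups.

\subsection{\'Etale descent}
Write $U=\spec\OF$, $\mu=\QZ(1)$, and $\calK=L_{K(1)}K$.
For a spectrum $W$, let $\calK_W$ be the presheaf $\calK(-)\w W$.
We write $T/2$ for $T\w\bS/2$, and $DT$ for the Spanier-Whitehead dual of a finite spectrum $T$.
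All cohomology is \'etale cohomology.
We suppress universal signs in boundary maps and products, since they do not affect whether a pairing is perfect.

\begin{theorem}\label{descent}
Let $X$ be the spectrum of $\OF$, $F_\nu$, $\bR$ or $\bC$.
Let $W$ be either $M$ or $T/2$ for a finite spectrum $T$.
\begin{enumerate}[label=(\alph*)]
\item $\calK_W$ is an \'etale hypersheaf on $X$, and it is the limit of its Postnikov tower.
\item The homotopy sheaves of $\calK_{\bS/2}$ and $\calK_M$ vanish in odd degrees.
In degree $2k$ they are $\bZ/2$ and $\QZ(k)$ respectively, compatibly with pullback.
\item There are equivalences of ring spectra $\calK(\bR)\simeq KO_2^\w$ and $\calK(\bC)\simeq KU_2^\w$.
The second is equivariant for complex conjugation.
\end{enumerate}
\end{theorem}

Part (a) is Thomason's descent theorem \cite{Thomason}, in the form \cite[7.14, 2.10]{CM} that allows real places.
Part (b) is Gabber-Suslin rigidity \cite{Gabber}, \cite[3.1]{Thomason}, and part (c) is due to Suslin \cite{Suslin}.
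By (b) and induction on the cells of $T$, the homotopy sheaves of $\calK_{T/2}$ are finite and locally constant, of 2-power order.
Also by (b), $\calK_W$ pulls back to $\calK_W$ along the maps between these schemes.

For a hypersheaf of spectra $\calE$ on $U$, let $\Gamma(X;\calE)$ denote the global sections of its pullback to $X$, and put
\[
\Gamma(\calE)=\Gamma(U;\calE),\qquad
\Gamma_c(\calE)=\Fib\Big(\Gamma(\calE)\to\prod_{\nu\in\calS}\Gamma(F_\nu;\calE)\Big).
\]
For an abelian sheaf $N$, put $H^s_c(U;N)=\pi_{-s}\Gamma_c(HN)$.
These definitions involve no archimedean places.
We write $\partial$ for the boundary maps of this fiber sequence.

Restriction to $F_\nu$ is multiplicative, so there are natural products $\Gamma_c(\calE)\w\Gamma(\calE')\to\Gamma_c(\calE\w\calE')$.
We have
\[
\Gamma(\calK_W)=\calK(U)\w W,\qquad \Gamma_c(\calK_W)=\Fib(\ka)\w W,
\]
and here the products give the action of $\calK(U)$ on $\Fib(\ka)$.

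For $\calE=\calK_W$, the Postnikov tower gives descent spectral sequences
\[
H^s(X;\pi_t\calE)\Rightarrow\pi_{t-s}\Gamma(X;\calE),\qquad
H^s_c(U;\pi_t\calE)\Rightarrow\pi_{t-s}\Gamma_c(\calE),
\]
in which $d_r$ has bidegree $(r,r-1)$.
If the $E_2$-page vanishes for $s>d$, then the spectral sequence converges strongly, and the corresponding spectrum of sections of $\tau_{\ge t}\calE$ is $(t-d)$-connective.
For example, $F_\nu$ has cohomological dimension 2, so
\begin{equation}\label{localH2}
\pi_0\Gamma(F_\nu;\tau_{\ge2}\calE)\cong H^2(F_\nu;\pi_2\calE).
\end{equation}

\subsection{Construction of the duality class}
Taking $\calE=\calK_M$ in \eqref{localH2} gives a map
\[
\beta_\nu\colon H^2(F_\nu;\mu)\to\pi_0\calK_M(F_\nu).
\]
Its source is the 2-primary part of $\Br(F_\nu)$, which the Hasse invariant $\inv_\nu$ identifies with $\QZ\subset\bQ/\bZ$.

\begin{definition}
A homomorphism $u\colon\pi_{-1}(\Fib(\ka)\w M)\to\bQ/\bZ$ is \emph{normalized} if $u\,\partial\,\beta_\nu=\inv_\nu$ for every $\nu\in\calS$.
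\end{definition}

We write $\ka_\bQ$ for the completion map of the field $\bQ$.

\begin{proposition}\label{rationals}
The map $\partial\beta_2\colon H^2(\bQ_2;\mu)\to\pi_{-1}(\Fib(\ka_\bQ)\w M)$ is an isomorphism.
\end{proposition}

\begin{proof}
Here $U=\spec\bZ[\frac12]$.
For $X=U$, $\spec\bQ_2$ or $\spec\bR$, put $J(X)=\Gamma(X;\tau_{\ge2}\calK_M)$.
The cofiber of $J(X)\to\calK_M(X)$ is $\Gamma(X;\tau_{\le0}\calK_M)$.
Its homotopy groups in degrees $1,0,-1$ are $0$, $\QZ$ and $H^1(X;\QZ)$.
The unit $M\to\calK_M(X)$ maps $\pi_0M$ isomorphically onto this $\QZ$.
Hence we have a natural splitting and a natural exact sequence
\begin{equation}\label{lowdegrees}
\begin{gathered}
\pi_0\calK_M(X)=\pi_0M\oplus\pi_0J(X),\\
0\to\pi_{-1}J(X)\to\pi_{-1}\calK_M(X)\to H^1(X;\QZ).
\end{gathered}
\end{equation}
Since $\pi_{-1}KO=\pi_{-2}KO=0$, we have $\pi_0(KO\w M)=\pi_0M$ and $\pi_{-1}(KO\w M)=0$.
So $\pi_0J(\bR)=\pi_{-1}J(\bR)=0$.

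We claim that the fiber of $J(U)\to J(\bR)$ is 1-connective.
Its descent spectral sequence has the relative group $H^s(U,\bR;\QZ(k))$ in total degree $2k-s$, for $k\ge1$.
By Tate's theorem \cite[I.4.10(c), II.2.9]{Milne}, the restriction $H^s(U;\QZ(k))\to H^s(\bR;\QZ(k))$ is bijective for $s\ge3$.
So the relative groups vanish for $s\ge4$.
For $k=1$ they also vanish for $s=2,3$.
Indeed, $H^1(\bR;\mu)=0$, and $H^2(U;\mu)\to H^2(\bR;\mu)$ is the map $\Br(\bZ[\frac12])\to\Br(\bR)$, which is bijective by the Albert-Brauer-Hasse-Noether theorem.
Every remaining term has positive total degree, which proves the claim.
It follows that $\pi_0J(U)=\pi_{-1}J(U)=0$.

Now apply \eqref{lowdegrees} to $U$ and $\bQ_2$.
On $\pi_0$, the image of $\ka_\bQ\w M$ is the summand $\pi_0M$, so $\beta_2$ maps $H^2(\bQ_2;\mu)$ isomorphically onto the cokernel.
On $\pi_{-1}$, the map $\ka_\bQ\w M$ is injective, because $H^1(U;\QZ)\to H^1(\bQ_2;\QZ)$ is injective: a character in the kernel is unramified at every finite prime, and so is trivial by Minkowski's theorem.
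The long exact sequence of $\Fib(\ka_\bQ)\w M$ finishes the proof.
\end{proof}

Restriction of scalars along $\bZ[\frac12]\to\OF$ commutes with $-\ox\bQ_2$.
It therefore induces a transfer $\tr\colon\Fib(\ka)\to\Fib(\ka_\bQ)$ with $\tr\partial=\partial\tr_\nu$ on $\calK(F_\nu)$, where $\tr_\nu\colon\calK(F_\nu)\to\calK(\bQ_2)$ is the local transfer.
As in \cite[\S1]{BM} and \cite[\S2.2]{Cho}, the canonical duality class is
\begin{equation}\label{dualityclass}
u_{\calO_F}=\inv_2\circ(\partial\beta_2)^{-1}\circ\tr\colon\ \pi_{-1}(\Fib(\ka)\w M)\to\bQ/\bZ.
\end{equation}

\begin{lemma}\label{normalized}
The homomorphism $u_{\calO_F}$ is normalized.
\end{lemma}

\begin{proof}
Let $d=[F_\nu:\bQ_2]$, and let $\res$ denote base change from $\bQ_2$ to $F_\nu$.
We have $\inv_\nu\res=d\cdot\inv_2$ by \cite[XIII, \S3]{Serre}.
Since $\QZ$ is divisible, every class in $H^2(F_\nu;\mu)$ has the form $\res b$.
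On K-theory $\tr_\nu\res=d$, because $F_\nu\cong\bQ_2^d$ as a $\bQ_2$-module.
Hence
\[
\tr\partial\beta_\nu(\res b)=\partial\tr_\nu\res\beta_2(b)=d\cdot\partial\beta_2(b),
\]
and $u_{\calO_F}\partial\beta_\nu(\res b)=d\cdot\inv_2(b)=\inv_\nu(\res b)$.
\end{proof}

\section{Sheaves induced at the real places}\label{s3}

In this section we single out a class of sheaves for which the real places drop out of Artin-Verdier duality.
We then show that the cone of $\eta$ puts the K-theory sheaves into this class.

\subsection{Artin-Verdier duality for induced sheaves}
Let $N$ be a finite locally constant sheaf on $U$ of 2-power order, and let $N^D=\mathcal{H}om(N,\mu)$.
Write $\widehat H^s_c(U;N)$ for the compactly supported cohomology of \cite[II.2]{Milne}.
It is defined like $H^s_c(U;N)$, with the Tate cohomology at the real places added to the local terms.
(Milne uses henselizations at $\calS$, which have the same Galois groups as the completions.)
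Forgetting the real places gives a map $\widehat H^*_c\to H^*_c$ that is compatible with $\partial$ and with cup products.
It is an isomorphism for sheaves whose Tate cohomology vanishes at all real places.

\begin{theorem}[Artin-Verdier duality {\cite[II.2.6, II.3.1--3.3]{Milne}}]\label{AV}
There is a trace $\widehat H^3_c(U;\mu)\to\bQ/\bZ$ whose composite with $\partial$ is $\inv_\nu$ on each $H^2(F_\nu;\mu)$.
For every $s\in\bZ$, the cup product
\[
\widehat H^s_c(U;N)\ox H^{3-s}(U;N^D)\to\widehat H^3_c(U;\mu)\to\bQ/\bZ
\]
is a perfect pairing of finite groups.
\end{theorem}

\begin{definition}
We call $N$ \emph{induced at infinity} if, at each real place of $F$, its geometric stalk is an induced $C_2$-module $\bZ[C_2]\ox N_0$.
\end{definition}

If $N$ is induced at infinity, then so is $N^D$, and $\widehat H^*_c(U;N)=H^*_c(U;N)$.

\begin{lemma}\label{inducedduality}
Let $N$ and $L$ be induced at infinity.
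\begin{enumerate}[label=(\alph*)]
\item $H^s(U;N)$ vanishes unless $0\le s\le2$, and $H^s_c(U;N)$ vanishes unless $1\le s\le3$.
\item Suppose that the evaluation map factors as $N\ox N^D\to L\xrightarrow{e}\mu$.
Let $\lambda\colon H^3_c(U;L)\to\bQ/\bZ$ be a homomorphism such that $\lambda\partial=\inv_\nu e$ on $H^2(F_\nu;L)$ for each $\nu\in\calS$.
Then for every $s$,
\[
H^s_c(U;N)\ox H^{3-s}(U;N^D)\to H^3_c(U;L)\xrightarrow{\lambda}\bQ/\bZ
\]
is a perfect pairing of finite groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H^s(U;N)=0$ for $s<0$.
We also have $H^s_c(U;N)=0$ for $s\le0$, since $H^0(U;N)\to H^0(F_\nu;N)$ is injective.
The same holds for $N^D$, and Theorem~\ref{AV} turns these lower bounds into the stated upper bounds.

(b) By (a), $H^3(U;L)=0$, so $\partial\colon\bigoplus_{\nu\in\calS}H^2(F_\nu;L)\to H^3_c(U;L)$ is onto.
The hypothesis therefore forces $\lambda$ to be the composite
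\[
H^3_c(U;L)=\widehat H^3_c(U;L)\xrightarrow{e}\widehat H^3_c(U;\mu)\to\bQ/\bZ.
\]
So the pairing is that of Theorem~\ref{AV}.
\end{proof}

\subsection{K-theory with coefficients in the cone of $\eta$}
Let $P=D(\Sigma^\infty\CP^2)\simeq\Sigma^{-4}C\eta$.
The next lemma is the key point of the paper.

\begin{lemma}\label{key}
For every finite spectrum $T$, the homotopy sheaves of $\calK_{P\w T/2}$ are induced at infinity.
\end{lemma}

\begin{proof}
By Theorem~\ref{descent}(c), the stalk of $\pi_t\calK_{P\w T/2}$ at a real place is $\pi_t(KU\w P\w T/2)$, with $C_2$ acting by complex conjugation on $KU$.
The $KU$-module $KU\w P$ is free on a basis of $\widetilde{KU}{}^0(\CP^2)$, so multiplication is an equivariant isomorphism
\[
\widetilde{KU}{}^0(\CP^2)\ox\pi_t(KU\w T/2)\cong\pi_t(KU\w P\w T/2).
\]
The first factor has basis $x,x^2$, where $1+x$ is the class of the tautological line bundle and $x^3=0$.
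The conjugate of $x$ is
\[
\bar x=(1+x)^{-1}-1=-x+x^2.
\]
So $x,\bar x$ is also a basis, and the first factor is $\bZ[C_2]$.
The tensor product of $\bZ[C_2]$ with any $C_2$-module is induced.
\end{proof}

Our test complex and its dual are
\[
V=P/2,\qquad V'=DV\w M\simeq\Sigma DV\simeq(\Sigma^\infty\CP^2)/2.
\]
Put $\calF=\calK_V$, $\calG=\calK_{V'}$ and $\calH=\calK_{V\w V'}$.
The multiplication of $\calK$ and the evaluation $V\w V'\to M$ give maps of hypersheaves
\begin{equation}\label{sheafpairing}
\calF\w\calG\to\calH\xrightarrow{e}\calK_M.
\end{equation}

\begin{lemma}\label{sheaves}
The homotopy sheaves of $\calF$, $\calG$ and $\calH$ are induced at infinity, and those of $\calF$ and $\calG$ vanish in odd degrees.
For every $a$, the pairing
\[
\pi_a\calF\ox\pi_{2-a}\calG\to\pi_2\calH\xrightarrow{e}\mu
\]
identifies $\pi_{2-a}\calG$ with $(\pi_a\calF)^D$.
\end{lemma}

\begin{proof}
Each of $V$ and $V'$ is an extension of two even suspensions of $\bS/2$, which gives the vanishing in odd degrees.
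Since the sheaves are locally constant and $U$ is connected, the last assertion can be checked at one complex point.
There it is the case $T=V$ of the statement that
\[
\pi_{2-a}(KU\w DT\w M)\to\Hom\big(\pi_a(KU\w T),\pi_2(KU\w M)\big)
\]
is bijective for every finite spectrum $T$.
This holds for $T=\bS$, and both sides are cohomology theories in $T$ because $\pi_2(KU\w M)\cong\QZ$ is injective.
Finally, Lemma~\ref{key} applies to $\calF$ and $\calH$, and the homotopy sheaves of $\calG$ are the duals of those of $\calF$.
\end{proof}

\section{The pairing and proof of the main theorem}\label{s4}

In this section we show that the duality pairing is perfect with coefficients in $V$ and $V'$, and we deduce Theorem~\ref{mainthm}.

\subsection{The pairing on the descent filtrations}
Fix $n\in\bZ$, and put
\begin{align*}
A&=\pi_n\Gamma_c(\calF)=\pi_n(\Fib(\ka)\w V),\\
B&=\pi_{-1-n}\Gamma(\calG)=\pi_{-1-n}(\calK(U)\w V').
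\end{align*}

\begin{proposition}\label{perfect}
If $u$ is normalized, then the pairing
\[
A\ox B\to\pi_{-1}\Gamma_c(\calH)\xrightarrow{e}\pi_{-1}(\Fib(\ka)\w M)\xrightarrow{u}\bQ/\bZ
\]
induced by \eqref{sheafpairing} is a perfect pairing of finite groups.
\end{proposition}

\begin{proof}
By Lemmas~\ref{inducedduality}(a) and~\ref{sheaves}, the descent spectral sequences for $\Gamma_c(\calF)$ and $\Gamma(\calG)$ are each concentrated in three adjacent columns and in even rows.
So they have no differentials.
The subgroups
\[
A^s=\im\big(\pi_n\Gamma_c(\tau_{\ge n+s}\calF)\to A\big),\qquad
B^r=\im\big(\pi_{-1-n}\Gamma(\tau_{\ge r-1-n}\calG)\to B\big)
\]
therefore form finite filtrations, with $A^1=A$, $A^4=0$, $B^0=B$, $B^3=0$ and
\[
A^s/A^{s+1}=H^s_c(U;\pi_{n+s}\calF),\qquad B^r/B^{r+1}=H^r(U;\pi_{r-1-n}\calG).
\]
The same lemmas show that $\Gamma_c(\tau_{\ge t}\calH)$ is $(t-3)$-connective.
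Hence
\begin{equation}\label{top}
\pi_{-1}\Gamma_c(\tau_{\ge t}\calH)=0\ \text{ for }t\ge3,\qquad
\pi_{-1}\Gamma_c(\tau_{\ge2}\calH)\cong H^3_c(U;\pi_2\calH).
\end{equation}

Define $\lambda$ to be the composite
\[
H^3_c(U;\pi_2\calH)\cong\pi_{-1}\Gamma_c(\tau_{\ge2}\calH)\xrightarrow{e}\pi_{-1}\Gamma_c(\calK_M)\xrightarrow{u}\bQ/\bZ.
\]
The map $\tau_{\ge2}\calH\to\calK_M$ factors through $\tau_{\ge2}\calK_M$.
By \eqref{localH2} and the naturality of $\partial$, the following diagram commutes:
\[
\xymatrix{
H^2(F_\nu;\pi_2\calH)\ar[r]^-{e}\ar[d]_{\partial}&H^2(F_\nu;\mu)\ar[r]^-{\beta_\nu}&\pi_0\calK_M(F_\nu)\ar[d]^{\partial}\\
H^3_c(U;\pi_2\calH)\ar[r]^-{\cong}&\pi_{-1}\Gamma_c(\tau_{\ge2}\calH)\ar[r]^-{e}&\pi_{-1}\Gamma_c(\calK_M).
}
\]
Since $u$ is normalized, we get $\lambda\partial=\inv_\nu e$.
So $\lambda$ satisfies the hypothesis of Lemma~\ref{inducedduality}(b) with $L=\pi_2\calH$.

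The product $\calF\w\calG\to\calH$ lifts uniquely to maps $\tau_{\ge a}\calF\w\tau_{\ge b}\calG\to\tau_{\ge a+b}\calH$, because the source is $(a+b)$-connective.
A map from this source to $\Sigma^{a+b}H\pi_{a+b}\calH$ is determined by its effect on $\pi_{a+b}$.
On the bottom Postnikov layers, the lift is therefore the map induced by $\pi_a\calF\ox\pi_b\calG\to\pi_{a+b}\calH$, and on cohomology it gives the cup product.

In particular, the product of elements of $A^s$ and $B^r$ comes from $\pi_{-1}\Gamma_c(\tau_{\ge s+r-1}\calH)$.
By \eqref{top}, it vanishes if $s+r\ge4$.
If $s+r=3$, the induced pairing of $A^s/A^{s+1}$ with $B^r/B^{r+1}$ is
\[
H^s_c(U;\pi_{n+s}\calF)\ox H^{3-s}(U;\pi_{2-n-s}\calG)\xrightarrow{\cup}H^3_c(U;\pi_2\calH)\xrightarrow{\lambda}\bQ/\bZ.
\]
This is a perfect pairing of finite groups by Lemmas~\ref{sheaves} and~\ref{inducedduality}(b).
Thus $A\to\Hom(B,\bQ/\bZ)$ carries $A^s$ into the annihilator of $B^{4-s}$ and is bijective on the associated graded groups.
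So it is bijective.
\end{proof}

\begin{note}
It matters that we identify the product in $\calH$, before mapping to $\calK_M$.
If $F$ has a real place, no homomorphism $H^3_c(U;\mu)\to\bQ/\bZ$ restricts to the local invariants.
Indeed, a quaternion algebra ramified at exactly one real place and one prime of $\calS$ gives a class in $H^2(U;\mu)$ whose invariants over $\calS$ add up to $\frac12$.
Classes coming from $H^2(U;\pi_2\calH)$ vanish at the real places, so this obstruction does not arise for $\calH$.
\end{note}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $u$ be any normalized homomorphism.
By Lemma~\ref{normalized}, we may take $u=u_{\calO_F}$.
Let
\[
\delta\colon\Fib(\ka)\to\Sigma^{-1}I_{\bZ_2}\calK(U)=\Sigma^{-1}I_{\bQ/\bZ}(\calK(U)\w M)
\]
be adjoint to the module action followed by $u$, and let $C$ be its cofiber.
The source and target of $\delta$ are 2-complete, so $C$ is 2-complete.

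Since $V$ is finite and $V'=DV\w M$, smashing $\delta$ with $V$ gives a map
\[
\Fib(\ka)\w V\to\Sigma^{-1}I_{\bQ/\bZ}(\calK(U)\w V').
\]
It is adjoint to the composite of the module action, the evaluation $V\w V'\to M$, and $u$.
On $\pi_n$ it is therefore the map $A\to\Hom(B,\bQ/\bZ)$ of Proposition~\ref{perfect}, which is bijective for every $n$.
Hence $C\w V\simeq\Sigma^{-4}(C/2)\w C\eta$ is trivial, which means that $\eta$ acts invertibly on $C/2$.
As $\eta^4=0$, it follows that $C/2$ is trivial.
Since $C$ is 2-complete, $C$ is trivial, and $\delta$ is a weak equivalence.
\end{proof}

\end{document}
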